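\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fl}{\mathfrak l}
\newcommand{\mc}{\mathcal}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\hh}{\mathsf h}

\begin{document}
\title[Perfect integrability of $\gl(m|n)$ Gaudin models]{Perfect integrability of $\gl(m|n)$ Gaudin models:\\ Kostant modules and counterexamples}
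\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $\gl(m|n)$ Gaudin models with an arbitrary diagonal twist on tensor products of finite-dimensional irreducible evaluation modules, not necessarily polynomial. If the factors are Kostant modules, we prove that the Bethe algebra acts on each singular space of typical weight as the regular representation of a Frobenius algebra, and that its eigenvectors correspond bijectively to explicit systems of quasi-polynomials. This covers all typical modules, all polynomial modules and their duals, and all irreducible modules of $\gl(m|1)$, at arbitrary distinct points. In contrast, for $m,n\ge2$ and every twist, eigenspaces of every dimension $d\ge 2$ occur. Hence, for evaluation modules and regular twists, Lu's perfect integrability conjecture holds for $\gl(m|n)$ exactly when $\min(m,n)\le1$.
\end{abstract}
\maketitle

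\section{Introduction}
A Gaudin model is a commutative algebra of Hamiltonians, the Bethe algebra, acting on a tensor product of evaluation modules. In its strong form, completeness of the Bethe ansatz asks for all eigenvectors at all values of the parameters, including those where Jordan blocks appear. Lu \cite{Lu20} calls a module \emph{perfectly integrable} if the Bethe algebra acts on it cyclically and the image is a Frobenius algebra. All eigenspaces are then one-dimensional. For simple or reductive Lie (super)algebras, he conjectured that this holds on the singular vectors of every finite-dimensional irreducible module of the current algebra, and on the whole module in the presence of a regular diagonal twist \cite[Conjectures 1.1, 1.2]{Lu20}.

For $\gl(m)$ these statements are theorems of Mukhin, Tarasov and Varchenko \cite{MTV08,MTV09}. For polynomial $\gl(1|1)$-modules, Lu proved perfect integrability and matched the eigenvectors with the divisors of a polynomial \cite[Theorem 4.8]{Lu22}; twists are treated in \cite{Lu23}. For $\gl(m|n)$, Huang and Mukhin \cite{HM} handled twisted models on symmetric powers. Cheong and Lam \cite{ChL} settled the untwisted case for all polynomial modules. Cao, Cheong and Lam \cite{CCL} then extended this to unitarizable highest weight modules by reduction to polynomial ones. The tensor products in these works are completely reducible, which fails for general finite-dimensional modules.

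\medskip

We now describe our results. Let $m\ge n\ge1$, let $M=\bigotimes_s L(\la^{(s)})(z_s)$ be a tensor product of finite-dimensional irreducible $\gl(m|n)$-modules at distinct points, and let $\mu$ be any diagonal twist, possibly zero. Let $\nu$ be a weight that is typical for the centralizer of $\mu$, and let $M^\sing_\nu$ be the space of vectors of weight $\nu$ that are singular for this centralizer. For regular $\mu$, these are simply all the weight spaces of $M$.
\begin{itemize}
\item If all factors are Kostant modules, then $M_\nu^\sing$ is perfectly integrable (Theorem \ref{thm A}). The factors may be any mixture of typical modules with complex highest weights, singly atypical modules, polynomial modules, and duals of polynomial modules.
\item In that case the eigenvectors, up to proportionality, are in bijection with quasi-polynomial solutions of the equations $Q_{ai}'=f_ag_i$ with prescribed behavior at the $z_s$ and at infinity. For $\gl(1|1)$ this is the bijection of \cite{Lu22}.
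\item If $n\ge2$, then for every $\mu$ and every $d\ge2$ some $M_\nu^\sing$ has an eigenspace of dimension exactly $d$ (Theorem \ref{thm B}). So both conjectures of \cite{Lu20} fail for $n\ge 2$, while for $n=1$ the twisted one holds for all tensor products of evaluation modules.
\end{itemize}

We call the solutions of $Q_{ai}'=f_ag_i$ Q-systems. They are differential analogs of the Q-systems used for XXX chains of vector representations in \cite{CLV}. The description of $\gl(m|n)$ spectra by rational pseudo-differential operators was proposed in \cite{HMVY}; see also \cite{FRU}. From \cite{MTV09} we borrow the idea of working with a free module over symmetric polynomials, and from \cite{ChL} the passage between polynomial modules of $\gl(m|n)$ and of a large $\gl(m')$.

Our method is to attach many vector representations to $M$ and let their evaluation points tend to infinity. The resulting family is a Cohen--Macaulay module of rank one on a variety of Q-systems, and the singularities of this variety depend only on the local conditions at the $z_s$. For Kostant modules the variety is smooth, so the module is locally free. For the counterexamples it has a cone singularity, and self-duality determines the module there.

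\medskip

Section \ref{sec pre} collects facts on representations and on the Bethe algebra. Section \ref{sec Q} studies Q-systems. The main theorems are stated in Section \ref{sec main} and proved in Section \ref{sec proof}.

\section{Preliminaries}\label{sec pre}
\subsection{Lie superalgebra $\gl(m|n)$ and its representations}
We refer to \cite{Kac,CW} for the standard facts used here. Let $\g=\gl(m|n)$, with basis $e_{jl}$ and vector representation $V$. Since $\gl(m|n)\cong\gl(n|m)$, we take $m\ge n\ge1$. The indices $a,b\in\{1,\dots,m\}$ are even, and the indices $\bar i=m+i$, $1\le i\le n$, are odd. For complex numbers, $\gamma\le\gamma'$ means $\gamma'-\gamma\in\Z_{\ge0}$.

A weight $\la$ is \emph{dominant} if $\la_1\ge\dots\ge\la_m$ and $\la_{\bar1}\ge\dots\ge\la_{\bar n}$. The irreducible module $L(\la)$ is then finite-dimensional. Put $|\la|=\sum_j\la_j$. The \emph{exponents} of $\la$ are
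\begin{equation}\label{eq exp}
\alpha_a=\la_a+m-n-a,\qquad \beta_i=\la_{\bar i}+n-i.
\end{equation}
A pair $(a,i)$ is \emph{atypical} if $\alpha_a+\beta_i+1=0$. An index occurring in such a pair is called atypical, and the other indices are called \emph{core}. The weight is \emph{typical} if it has no atypical pair.

We call a dominant weight $\la$ \emph{Kostant} if every number between two atypical exponents $\alpha_a$ has the form $\alpha_b$ or $-\beta_i-1$. For integral weights this is the condition defining the Kostant modules of \cite{BS} and the totally connected weights of \cite{CHR}. It holds for polynomial modules and their duals. It also holds whenever there is at most one atypical pair, hence always if $n=1$.

The module $L(\la)$ is a quotient of the Kac module of highest weight $\la$. Let $\la^-$ be the highest weight of $L(\la)$ when the odd indices are placed before the even ones. Then $L(\la)$ is also a quotient of the opposite Kac module induced from $\la^-$, whose highest weight in the standard order is
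\[
\hat\la=\la^-+(n,\dots,n\,|-m,\dots,-m).
\]
Both induced modules are irreducible when their highest weights are typical.

Odd reflections give the exponents $\hat\alpha_a,\hat\beta_i$ of $\hat\la$ by the following rule. For $i=1,\dots,n$ in turn, run through $a=m,\dots,1$, and replace $(\alpha_a,\beta_i)$ by $(\alpha_a+1,\beta_i-1)$ whenever the current values satisfy $\alpha_a+\beta_i+1=0$. Thus, if $-\beta_i-1$ belongs to the current set $\{\alpha_a\}$, the $i$-th pass replaces it by the least larger number absent from that set. The core $\alpha_a$ stay in the set. The new elements of the final set exceed the smallest atypical $\alpha_a$ and differ from all the original $\alpha_b$ and $-\beta_i-1$.

Suppose $\la$ is Kostant with $r>0$ atypical pairs, and let $p-1$ be the largest atypical $\alpha_a$. It follows that
\begin{equation}\label{eq count}
\#\{a:\hat\alpha_a\ge p\}=\#\{a:\alpha_a\ge p\}+r.
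\end{equation}

\subsection{Twists}
Fix $\mu\in\C^{m+n}$ and put $\str\mu=\sum_a\mu_a-\sum_i\mu_{\bar i}$. The indices $j$ with $\mu_j=\kappa$ form the \emph{block} $\kappa$. The centralizer of $\mu$ is $\fl=\bigoplus_\kappa\gl(m_\kappa|n_\kappa)$. Put $\varepsilon=\sum_\kappa m_\kappa n_\kappa$.

Applying \eqref{eq exp} to each block of an $\fl$-dominant weight $\nu$ gives its \emph{exponents at infinity} $\alpha^\infty_a,\beta_i^\infty$. Set
\[
\delta_{ai}(\nu)=\begin{cases}\mu_a-\mu_{\bar i},&\mu_a\ne\mu_{\bar i},\\ (\alpha_a^\infty+\beta_i^\infty+1)/x,&\mu_a=\mu_{\bar i}.\end{cases}
\]
We call $\nu$ \emph{$\mu$-typical} if it is $\fl$-dominant and all $\delta_{ai}(\nu)$ are non-zero. Let $\theta_\nu$ be the central character of the irreducible $\fl$-module $L_\fl(\nu)$. If $\nu$ is $\mu$-typical, then $L_\fl(\nu)$ is projective and injective among finite-dimensional weight modules, and no other finite-dimensional irreducible module has central character $\theta_\nu$. We write $M^\sing_\nu$ for the space of $\fl$-singular vectors of weight $\nu$ in a module $M$.

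\subsection{Bethe algebra}
Let $e_{jl}(x)=\sum_{r\ge0}(e_{jl}\otimes t^r)x^{-r-1}$ and $\pa=d/dx$. Consider the Manin matrix with entries
\[
\delta_{jl}(\pa-\mu_j)-(-1)^{|j|}e_{jl}(x).
\]
Let $\mathfrak z_j$ be the Schur complement of its upper left $(j-1)\times(j-1)$ corner in its upper left $j\times j$ corner. The Berezinian is
\[
\mathfrak D=\mathfrak z_1\cdots\mathfrak z_m\,\mathfrak z_{\bar1}^{-1}\cdots\mathfrak z_{\bar n}^{-1}=\sum_{r\ge0}\mc G_r(x)\pa^{m-n-r},\qquad \mc G_1(x)=-\str\mu-\sum_je_{jj}(x).
\]
Each $\mc G_r(x)$ is a polynomial in the $e_{jl}(x)$ and their derivatives. The coefficients of the $\mc G_r(x)$ generate the \emph{Bethe algebra} $\mc B\subset\mathrm U(\g[t])$. It is commutative and commutes with $\fl$; see \cite[Section 3]{MR} and \cite[Section 4]{HM}. The Berezinian does not depend on the ordering of the indices \cite[Proposition 3.6]{HM}, and for $n=0$ it is the column determinant.

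Throughout the paper,
\[
M=\bigotimes_{s=1}^kL(\la^{(s)})(z_s),\qquad |\bm\la|=\sum_s|\la^{(s)}|,
\]
where the $\la^{(s)}$ are dominant and the $z_s$ are distinct. On $M$ we have $e_{jl}(x)=\sum_se_{jl}^{(s)}/(x-z_s)$. We record an \emph{eigenvalue} of $\mc B$ as the scalar pseudo-differential operator $R$ by which $\mathfrak D$ acts on the eigenvector.

If a factor of the tensor product is $V(w_j)$, the residue of $\mc G_2(x)$ at $w_j$ gives, up to sign and a scalar, the quadratic Gaudin Hamiltonian $H_j$. On $\bigotimes_{j=1}^NV(w_j)$ it equals $\mu^{(j)}+\sum_{l\ne j}P_{jl}/(w_j-w_l)$, where $P_{jl}$ is the graded flip. The next lemma is the standard degeneration to Jucys--Murphy elements.

\begin{lem}\label{lem JM}
For generic $w$, the joint generalized eigenspaces of $H_1,\dots,H_N$ in $\bigotimes_jV(w_j)$ are irreducible $\fl$-modules.
\end{lem}
\begin{proof}
The $\fl$-module $V^{\otimes N}$ is semisimple, so the claim is an open condition on $w$. Put $w=tv$ and let $t\to\infty$. Then $H_j\to\mu^{(j)}$. On the joint eigenspace $\mu^{(j)}=\kappa_j$, the first correction is $t^{-1}\sum P_{jl}/(v_j-v_l)$, summed over $l\neq j$ with $\kappa_l=\kappa_j$. For $|v_1|\ll\dots\ll|v_N|$, these operators tend after rescaling to the Jucys--Murphy elements of a Young subgroup. Their joint eigenspaces are irreducible by Schur--Sergeev duality.
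\end{proof}

\begin{lem}\label{lem form}
If $\nu$ is $\mu$-typical, the Shapovalov form is non-degenerate on $M^\sing_\nu$, and $\mc B$ acts by symmetric operators.
\end{lem}
\begin{proof}
The form is contravariant for the anti-involution $\omega:e_{jl}(x)\mapsto e_{lj}(x)$. The $L_\fl(\nu)$-isotypic component of $M$ has no composition factor in common with its complement, so the two are orthogonal. The $\nu$-weight space of this component is $M_\nu^\sing$, which proves non-degeneracy.

The eigenspaces in Lemma \ref{lem JM} are mutually orthogonal, and any $y\in\mc B$ acts on each of them by a scalar. Hence $y-\omega(y)$ annihilates all modules $\bigotimes_jV(w_j)$. Their annihilators have zero intersection \cite[proof of Proposition 1.7]{Naz}, so $\omega(y)=y$.
\end{proof}

\section{Q-systems}\label{sec Q}
\subsection{The operator of a Q-system}
A \emph{Q-system} on a disc consists of spaces $A,B$ of holomorphic functions, of dimensions $m,n$, and a bilinear map $Q$ from $A\times B$ to holomorphic functions with $Q(f,g)'=fg$. For bases $f_a$ and $g_i$ we write $Q_{ai}=Q(f_a,g_i)$, and we require
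\[
\tau=\det\big(Q_{a1},\dots,Q_{an},f_a,f_a',\dots,f_a^{(m-n-1)}\big)_{a=1}^m\not\equiv0.
\]
By Cramer's rule, there are a unique monic differential operator $D$ of order $m-n$ and unique functions $h_i$ such that
\begin{equation}\label{eq D}
Df+\sum_ih_iQ(f,g_i)=0\qquad\text{for all } f\in A.
\end{equation}
Define $R_Q=D+\sum_ih_i\pa^{-1}g_i$. It does not depend on the bases. We write $\Wr(f)$ and $\Wr(g)$ for the Wronskians of the bases.

\begin{lem}\label{lem recover}
\begin{enumerate}
\item The coefficient of $\pa^{m-n-1}$ in $R_Q$ is $-\tau'/\tau$.
\item There is a universal differential polynomial $\hh(R)$ in the coefficients of $R$ such that $\hh(R_Q)=\Wr(f)\Wr(g)/\tau$.
\item Suppose $\tau(x_0)\ne0$ and $\hh(R_Q)(x_0)\ne0$. There are bases with $\tau(x_0)=\Wr(g)(x_0)=1$ for which the Taylor coefficients of $f_a,g_i,Q_{ai},h_i$ at $x_0$ are universal polynomials in those of $R_Q$ and in $\hh(R_Q)(x_0)^{-1}$. In particular, $R_Q$ determines $Q$.
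\end{enumerate}
\end{lem}
\begin{proof}
The equations $Df+\sum_ih_iq_i=0$, $q_i'=fg_i$ form a first order linear system of rank $m$ for $(q_1,\dots,q_n,f,\dots,f^{(m-n-1)})$. The matrix defining $\tau$ is a fundamental matrix of this system, so (1) is Liouville's formula.

The coefficient of $\pa^{-j-1}$ in $R_Q$ is $(-1)^j\sum_ih_ig_i^{(j)}$. By the Leibniz rule, each $c_{lj}=\sum_ih_i^{(l)}g_i^{(j)}$ is a universal linear combination of derivatives of these coefficients. We have $\det(c_{lj})_{0\le l,j<n}=\Wr(h)\Wr(g)$. Differentiating \eqref{eq D} gives
\[
f^{(m-n+l)}\equiv-\sum_ih_i^{(l)}Q(f,g_i)
\]
modulo lower derivatives of $f$. Hence $\Wr(f)=\pm\tau\Wr(h)$, and (2) holds with $\hh=\pm\det(c_{lj})$.

For (3), the monic operator $\sum_{j\le n}y_j\pa^j$ with kernel $B$ is found from the equations $\sum_jc_{lj}y_j=0$, $l<n$. Normalize the $g_i$ by their initial values at $x_0$. The $h_i$ are then found from the $c_{0j}$, $j<n$. Finally, solve the linear system above with the identity matrix as initial value.
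\end{proof}

\subsection{Conditions at infinity}
Let $P=\prod_s(x-z_s)$, $T=\prod_s(x-z_s)^{\rho_s}$ and $\bar T=\prod_s(x-z_s)^{\sigma_s}$. A Q-system is \emph{quasi-polynomial} if, for some $\rho_s,\sigma_s\in\C$, it has bases with
\begin{equation}\label{eq quasi}
f_a\in e^{\mu_ax}T\,\C[x],\qquad g_i\in e^{-\mu_{\bar i}x}\bar T\,\C[x],\qquad Q_{ai}\in e^{(\mu_a-\mu_{\bar i})x}T\bar TP\,\C[x].
\end{equation}
A function asymptotic to a non-zero multiple of $e^{\kappa x}x^\gamma$ is said to have degree $\gamma$. Choose the bases so that the degrees of the $f_a$, and those of the $g_i$, strictly decrease within each block. These degrees are the exponents at infinity of a unique $\fl$-dominant weight $\nu$, the \emph{weight of $Q$}.

Recall that $\Wr(f)\sim\prod_af_a\prod_{a<b}v_{ab}$ at infinity, where $v_{ab}=\mu_b-\mu_a$ if this is non-zero, and $v_{ab}=(\deg f_b-\deg f_a)/x$ otherwise. The same holds for $\Wr(g)$. In particular,
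\begin{equation}\label{eq degW}
\deg\big(\Wr(f)\Wr(g)\big)=|\nu|-\varepsilon.
\end{equation}

\begin{lem}\label{lem cauchy}
Let $f_a,g_i,Q_{ai}$ satisfy \eqref{eq quasi} and $Q'_{ai}=f_ag_i$, and let the degrees of $f_a,g_i$ be the exponents at infinity of $\nu$. Suppose $\operatorname{Re}(\alpha_a^\infty+\beta^\infty_i+1)>0$ whenever $\mu_a=\mu_{\bar i}$. Then $\tau\not\equiv0$ and
\[
\hh(R_Q)=\pm\prod_{a,i}\delta_{ai}(\nu)+O(x^{-\varepsilon-1}),
\]
with a sign depending only on $m$ and $n$.
\end{lem}
\begin{proof}
We work with expansions at infinity and use induction on $n$. For $n=0$ we have $\tau=\Wr(f)$. In general the hypothesis gives $Q_{ai}\sim f_ag_i/\delta_{ai}$. For $i<n$ put
\[
\tilde f_a=Q_{an}/g_n,\qquad\tilde g_i=g_n(g_i/g_n)',\qquad\tilde Q_{ai}=\tilde f_ag_i-Q_{ai}.
\]
Then $\tilde Q_{ai}'=\tilde f_a\tilde g_i$. In the block of $\bar n$, the degrees of the $f_a$ rise by one and those of the $g_i$ drop by one. The other degrees are unchanged, and so are the $\delta_{ai}$ with $i<n$. Column operations give $\tau=\pm g_n\tilde\tau$ and $\Wr(g)=\pm g_n\Wr(\tilde g)$. Finally, $\Wr(f)\sim\Wr(\tilde f)\prod_a\delta_{an}$.
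\end{proof}

\subsection{Conditions at a finite point}
Fix $z\in\C$. Write $[\gamma]$ for $(x-z)^\gamma$ times the space of holomorphic germs at $z$. We say that $Q$ satisfies the \emph{Kac condition for $\la$ at $z$} if, in suitable bases,
\begin{equation}\label{eq kac}
f_a\in[\alpha_a],\qquad g_i\in[\beta_i],\qquad Q_{ai}\in[\alpha_a+\beta_i+1].
\end{equation}
These bases need not be those of \eqref{eq quasi}. Condition \eqref{eq kac} is preserved when a basis vector is changed by earlier ones, so it concerns only a pair of complete flags. The Kac condition is therefore closed in algebraic families.

Now let $\la$ be Kostant, with $r$ and $p$ as in \eqref{eq count}. Put $\bar\alpha_a=\alpha_a$ and $\bar\beta_i=\beta_i$ for core indices. Put $\bar\alpha_a=p$ and $\bar\beta_i=-p$ for atypical indices, if there are any. We say that $Q$ has \emph{type $\la$ at $z$} if, in suitable bases,
\begin{itemize}
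\item[(T1)] $f_a\in[\bar\alpha_a]$ and $g_i\in[\bar\beta_i]$, and these orders are exact for core indices;
\item[(T2)] $Q_{ai}\in[\bar\alpha_a+\bar\beta_i+1]$ if $a$ or $i$ is core;
\item[(T3)] the $r\times r$ matrix $(Q_{ai}(z))$, with $a$ and $i$ atypical, is invertible.
\end{itemize}

\begin{lem}\label{lem type}
Suppose $Q$ satisfies the Kac conditions for $\la$ and for $\hat\la$ at $z$, and $\tau$ has order exactly $|\la|$ at $z$.
\begin{enumerate}
\item In any bases as in \eqref{eq kac}, the core functions have exact orders, and $Q_{ai}(z)\ne0$ for each atypical pair $(a,i)$.
\item If $\la$ is Kostant, then $Q$ has type $\la$ at $z$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $f_a^0,g_i^0,q_{ai}$ be the coefficients of the lowest powers allowed by \eqref{eq kac}. Then $(\alpha_a+\beta_i+1)q_{ai}=f_a^0g_i^0$. Since $\sum\alpha_a+\sum\beta_i+n-\binom{m-n}2=|\la|$, the coefficient of $(x-z)^{|\la|}$ in $\tau$ is
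\[
\det\big(q_{a1},\dots,q_{an},f_a^0,\alpha_af^0_a,\alpha_a(\alpha_a-1)f_a^0,\dots\big)_{a=1}^m\ne0.
\]
A vanishing core $f_a^0$ or $g_i^0$ would give a zero row or column. For an atypical pair we have $f_a^0g_i^0=0$, so $q_{ai}$ is the only possible non-zero entry in its row or in its column. This proves (1), and also (2) when $r=0$.

Let $r>0$. The atypical $g_i$ already lie in $[-p]$. By \eqref{eq count} and the Kac condition for $\hat\la$, the space $A\cap[p]$ is a complement to the span of the core $f_b$ with $\alpha_b<p$. So each atypical $f_a$ can be moved into $[p]$ by adding such $f_b$. Only those with $\alpha_b>\alpha_a$ occur, because their orders are exact and distinct. Hence \eqref{eq kac} is preserved. The matrix in (T3) is now triangular, with non-zero diagonal by (1).

Condition (T2) follows from \eqref{eq kac} unless $a$ is atypical and $i$ is core. In that case $Q_{ai}'\in[p+\beta_i]$, so we only need $Q_{ai}(z)=0$ when $p+\beta_i\ge0$. Fix such an $i$. The vanishing already holds if $\alpha_a+\beta_i+1>0$. Each remaining atypical $a$ belongs to an atypical pair $(a,i')$ with $\beta_{i'}>\beta_i$. By the triangularity just noted, adding a suitable combination of these $g_{i'}$ to $g_i$ makes all the values $Q_{ai}(z)$ vanish. This again preserves \eqref{eq kac}.
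\end{proof}

\subsection{Varieties of Q-systems}
Fix $\rho,\sigma\in\C$ and a large integer $K$. A \emph{jet} at $z$ is a tuple
\[
f_a\in[\rho]/[\rho+K],\quad g_i\in[\sigma]/[\sigma+K],\quad Q_{ai}\in[\rho+\sigma+1]/[\rho+\sigma+1+K]
\]
with $Q'_{ai}\equiv f_ag_i$ modulo $[\rho+\sigma+K]$. A \emph{local model} is an irreducible locally closed set $\mc L$ of jets that is stable under $G=GL_m\times GL_n$. Its \emph{size} is
\[
|\mc L|=(m+n)K-\dim\mc L+m\rho+n\sigma+mn.
\]

\begin{lem}\label{lem local}
Let $\la$ be Kostant, $\rho=\alpha_m$ and $\sigma=\beta_n$. The jets of type $\la$ form a smooth local model of size $|\la|$.
\end{lem}
\begin{proof}
Let $\mc L^0$ be the set of jets satisfying (T1)--(T3) in the given bases. If $a$ and $i$ are both atypical, then $f_a$ and $g_i$ determine $Q_{ai}$ up to a constant. Otherwise they determine it uniquely, unless $\bar\alpha_a+\bar\beta_i+1\in\Z_{\le0}$. In the latter case there is one equation, $\operatorname{Res}_zf_ag_i=0$, and one free constant.

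Choose first the core $g_i$, then all $f_a$, then the atypical $g_i$, and then the constants. At each step the residue equations are linear. They are independent because the core functions have distinct exact orders, and they leave the leading coefficients of the core $f_a$ free. Hence $\mc L^0$ is smooth and irreducible, and
\[
\dim\mc L^0=(m+n)K-\sum_a(\bar\alpha_a-\rho)-\sum_i(\bar\beta_i-\sigma)+r^2.
\]

Order the $f_a$ by decreasing $\bar\alpha_a$, with the atypical ones forming a single group placed after all core vectors with $\alpha_a\ge p$. Order the $g_i$ likewise, with $-p$ in place of $p$. The stabilizer $G_0$ of the two resulting flags preserves $\mc L^0$.

These flags can be read off from the jet. For $r=0$ they are given by the orders of vanishing. For $r>0$, the pairing $Q(\cdot,\cdot)(z)$ between $A\cap[p]$ and $B\cap[-p]$ has rank $r$, and its kernels are spanned by the core vectors in these spaces. The flags are then given by the orders of vanishing inside the kernels and outside $A\cap[p]$ and $B\cap[-p]$. All these subspaces are kernels of linear maps of prescribed ranks. So they define a $G$-equivariant morphism to $G/G_0$ from a locally closed set of jets containing $\mc L^0$. Therefore $G\mc L^0\cong G\times^{G_0}\mc L^0$ is locally closed, smooth and irreducible.

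The size follows from $\dim G/G_0=\binom m2+\binom n2-r(r-1)$ and
\[
\sum_a\bar\alpha_a+\sum_i\bar\beta_i=|\la|-mn+\tbinom m2+\tbinom n2+r.\qedhere
\]
\end{proof}

Take local models $\mc L_s$ at the points $z_s$, with parameters $\rho_s,\sigma_s$, and a weight
\[
\nu^+=(\xi,\dots,\xi\,|\,\zeta,\dots,\zeta),\qquad \xi\in\textstyle\sum_s\rho_s+\Z,\quad\zeta\in\sum_s\sigma_s+\Z.
\]
Its largest exponents at infinity in the block $\kappa$ are $d_a=\xi+m_\kappa-n_\kappa-1$ for $\mu_a=\kappa$, and $\bar d_i=\zeta+n_\kappa-1$ for $\mu_{\bar i}=\kappa$.

Let $\widetilde X$ be the variety of tuples \eqref{eq quasi} such that $Q'_{ai}=f_ag_i$, $\deg f_a\le d_a$, $\deg g_i\le\bar d_i$, the $g_i$ are linearly independent, and the jet at each $z_s$ lies in $\mc L_s$. If all $z_s$ are non-zero, let $X$ be the variety of Q-systems with $\tau(0)\ne0$ that arise from $\widetilde X$. It is locally closed in a vector bundle over a product of Grassmannians. An open subset of $\widetilde X$ is a principal bundle over $X$ with group $\prod_\kappa GL_{m_\kappa}\times GL_{n_\kappa}$.

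By ``$\nu^+$ is large'' we mean that first $\operatorname{Re}\zeta$ and then $\operatorname{Re}\xi$ is chosen large.

\begin{lem}\label{lem global}
For large $\nu^+$, the map $\widetilde X\to\prod_s\mc L_s$ is a composition of an open embedding and Zariski locally trivial bundles of affine spaces. The bounds on $\nu^+$ can be chosen independently of the $z_s$. If $X\ne\varnothing$, then $X$ is irreducible of dimension $|\nu^+|-\sum_s|\mc L_s|$.
\end{lem}
\begin{proof}
For large $\operatorname{Re}\zeta$, the $g_i$ with prescribed jets form an affine space of constant dimension. Fix linearly independent $g_i$ and an index $a$, and put $E_i=e^{(\mu_a-\mu_{\bar i})x}T\bar TP^K\C[x]$. The equations for $f_a$ and the $Q_{ai}$ are linear. It therefore suffices to show that
\[
(f,q_1,\dots,q_n)\mapsto(q_i'-fg_i)_i,\qquad f\in e^{\mu_ax}TP^K\C[x],\quad \deg f\le d_a,\quad q_i\in PE_i,
\]
attains all tuples $(y_i)$ with $y_i\in E_i$ and $\deg y_i\le d_a+\bar d_i$.

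We work in $\bigoplus_iE_i/(PE_i)'$. This space is spanned by elements of degree bounded independently of the $z_s$. Each class has a representative in $\bigoplus_i\phi E_i$, for any given non-zero polynomial $\phi$: solve $q_i'=y_i$ to high order at the roots of $\phi$ and interpolate. Since $\Wr(g)\not\equiv0$, Cramer's rule shows that for suitable $\phi$ such a representative equals
\[
\Big(\sum_{j<n}\phi_jg_i^{(j)}\Big)_i,\qquad\phi_j\in e^{\mu_ax}TP^{K+n}\C[x].
\]
Integration by parts replaces it by $(fg_i)_i$, where $f=\sum_j(-1)^j\phi_j^{(j)}$. This proves surjectivity for large $\operatorname{Re}\xi$. Surjectivity is a Zariski open condition on the $z_s$ and the $g_i$, and it persists when $\xi$ increases. By Noetherianity, one bound works for all of them.

The degree of $Q_{ai}$ is at most $d_a+\bar d_i+1$ if $\mu_a=\mu_{\bar i}$, and at most $d_a+\bar d_i$ otherwise. So the unknown $Q_{ai}$ and its equation together contribute $1-k$ or $-k$ to the dimension, respectively. Hence
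\begin{align*}
\dim\widetilde X&=\sum_a(d_a+1)+\sum_i(\bar d_i+1)+\varepsilon-\sum_s|\mc L_s|\\
&=|\nu^+|+\sum_\kappa(m_\kappa^2+n_\kappa^2)-\sum_s|\mc L_s|.\qedhere
\end{align*}
\end{proof}

\section{Main theorems}\label{sec main}
\begin{thm}\label{thm A}
Let $\la^{(1)},\dots,\la^{(k)}$ be Kostant weights, let $z_1,\dots,z_k$ be distinct, and let $\mu$ be arbitrary. Let $\nu$ be $\mu$-typical with $|\nu|=|\bm\la|$.
\begin{enumerate}
\item The image of $\mc B$ in $\End(M_\nu^\sing)$ is a Frobenius algebra, and $M_\nu^\sing$ is its regular representation.
\item This image is a maximal commutative subalgebra. All eigenspaces are one-dimensional, and all generalized eigenspaces are cyclic.
\item The map $Q\mapsto R_Q$ is a bijection onto the set of eigenvalues of $\mc B$ in $M_\nu^\sing$ from the set of quasi-polynomial Q-systems of weight $\nu$ that have type $\la^{(s)}$ at each $z_s$ and satisfy
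\begin{equation}\label{eq tau}
\tau=\mathrm{const}\cdot e^{x\str\mu}\prod_s(x-z_s)^{|\la^{(s)}|}.
\end{equation}
\item Parts (1) and (2) also hold for the direct sum of the spaces $M_\nu^\sing$ over all $\mu$-typical $\nu$.
\end{enumerate}
\end{thm}

\begin{eg}
Let $m=n=1$ and $\mu=0$, and suppose that all $|\la^{(s)}|$ and $|\bm\la|$ are non-zero. Then all weights of $M$ are typical and $Q_{11}=\tau$. Write $g_1=y\prod_s(x-z_s)^{\la_{\bar1}^{(s)}}$. The equation $f_1g_1=\tau'$ says that the polynomial $y$ divides $P(x)\sum_s|\la^{(s)}|/(x-z_s)$. We recover the bijection of \cite{Lu22}, now for complex weights.
\end{eg}

\begin{thm}\label{thm B}
Let $m\ge n\ge2$, let $\mu$ be arbitrary, and let $d\ge2$. There are a tensor product $M$ and a $\mu$-typical weight $\nu$ such that $\mc B$ has an eigenspace of dimension exactly $d$ in $M^\sing_\nu$. For $\gl(2|2)$ one can take
\[
M=L(d+1,1\,|-1,-d-1)(z)\otimes V(w_1)\otimes\dots\otimes V(w_N)
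\]
with suitable $N$ and suitable distinct points $z,w_1,\dots,w_N$.
\end{thm}

If the $\mu_j$ are distinct, then every weight is $\mu$-typical and every weight vector is $\fl$-singular. The two theorems therefore give the following.

\begin{cor}
Let the $\mu_j$ be distinct. All tensor products $M$ are perfectly integrable $\mc B$-modules if and only if $n=1$.\qed
\end{cor}

\begin{rem}
Typicality cannot be omitted from Theorem \ref{thm A}(4), even for $n=1$. Let $\mu=0$, and suppose that the numbers $\la_m^{(s)}+\la_{\bar1}^{(s)}$ have sum zero but do not all vanish. If $v$ is the highest weight vector of $M$, then $v$ and $e_{\bar1m}v$ are linearly independent singular vectors with the same eigenvalue.
\end{rem}

\begin{rem}
We do not treat a single atypical weight $\nu$; for polynomial modules and $\mu=0$ this case is covered by \cite{ChL}. We do not claim that the Kostant condition is necessary. Nor do we extend the explicit presentation of the Bethe algebra and the multiplicity formula given for $\gl(1|1)$ in \cite{Lu22}.
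\end{rem}

\section{Proof of main theorems}\label{sec proof}
\subsection{From eigenvalues to Q-systems}
We use the following result of \cite{MTV08}. Consider $\gl(m')$ with pairwise distinct twists $\mu_j$, and a tensor product of irreducible modules labeled by partitions $\pi^{(s)}$ at distinct points $z_s$. The eigenvalue of $\mathfrak D$ on an eigenvector of weight $\pi$ is a differential operator whose kernel has a basis $e^{\mu_jx}y_j(x)$, with polynomials $y_j$ of degree $\pi_j$. Its exponents at $z_s$ are $\pi_j^{(s)}+m'-j$.

\begin{lem}\label{lem poly}
Suppose all $\la^{(s)}$ are polynomial weights with $\la_m^{(s)}\ge2n$. Every eigenvalue $R$ in $M_\nu^\sing$ equals $R_Q$ for a quasi-polynomial Q-system of weight $\nu$ that satisfies the Kac condition for $\la^{(s)}$ at each $z_s$. Moreover, the hypothesis of Lemma \ref{lem cauchy} holds.
\end{lem}
\begin{proof}
All weights of $M$ have even coordinates at least $n$ and non-negative odd coordinates. This gives the last claim.

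\emph{Step 1: reduction to a Lie algebra, following \cite{ChL}.} Add $|\nu|$ new even indices to each block, and let $m'$ be the new number of even indices. Then $M$ embeds in the tensor product of the polynomial $\gl(m'|n)$-modules labeled by the same partitions $\pi^{(s)}$. If the $j$-th weight coordinate of a vector in this module is zero, then all $e_{lj}(x)$ kill the vector. Placing $j$ last, we see that the Berezinian acts on it as the Berezinian without the index $j$, multiplied on the right by $(\pa-\mu_j)^{\pm1}$.

Our eigenvector generates an irreducible module of the enlarged centralizer, and this module consists of eigenvectors. Its partition $\pi^\kappa$ in the block $\kappa$ has first rows $\nu_a$, and below them columns $\nu_{\bar i}$. The module contains a vector with zero odd weight coordinates that is singular for the even part and has weight $(\pi^\kappa)_\kappa$. The $\gl(m')$-eigenvalue of this vector is therefore
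\[
\mc D=R\Delta,\qquad\Delta=\Delta(\pa)=\prod_\kappa(\pa-\kappa)^{|\nu|+n_\kappa}.
\]
The order of $\Delta$ is $\ell=m'-m+n$.

\emph{Step 2: the space $W=\ker\mc D$.} The operator $\mc D$ is a limit of eigenvalues for pairwise distinct twists. By the result quoted above, it is a right factor of an operator with constant coefficients, and its exponents at $z_s$ are $\pi_j^{(s)}+m'-j$. Thus $W=\bigoplus_\kappa e^{\kappa x}W_\kappa$ with $W_\kappa\subset\C[x]$.

Apply the column determinant to $e^{\kappa x}x^\gamma$. Only the permutations preserving the block $\kappa$ contribute to the leading term at infinity, and they give a non-zero multiple of the Capelli determinant of this block. So the degrees in $W_\kappa$ are among the numbers $\pi_j^\kappa+m_\kappa+|\nu|-j$, $1\le j\le m_\kappa+|\nu|$. All of them occur, since $\dim W=m'$.

\emph{Step 3: the Q-system.} By these degrees, $W^0=W\cap\ker\Delta$ has dimension $\ell-n$. The space $A=\Delta W$ has dimension $m$, and its degrees are the $\alpha_a^\infty$ of $\nu$.

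For $g\in\ker\Delta(-\pa)$, the operator $C_g=\pa^{-1}g\Delta$ is a differential operator of order less than $\ell$. The constants $C_gF$, $F\in\ker\Delta$, define a perfect pairing of $\ker\Delta(-\pa)$ with $\ker\Delta$, namely Lagrange's bilinear concomitant. Let $B$ be the annihilator of $W^0$. Then $Q(\Delta F,g)=C_gF$ is well defined for $F\in W$ and $g\in B$, and its derivative is $g\Delta F$.

Under this pairing the flags by order of vanishing at $z_s$ are dual to each other, and so are the flags by degree in each block. Passing to annihilators transposes the partitions that label Schubert cells. The partitions of $W^0$ are $\pi^{(s)}$ without its first $m$ rows at $z_s$, and $\pi^\kappa$ without its first $m_\kappa$ rows at infinity. Hence $B$ has orders $\beta_i^{(s)}$ at $z_s$ and degrees $\beta_i^\infty$.

The space $W$ contains functions $F_a$ of order $\alpha_a^{(s)}+\ell\ge\ell$ at $z_s$. Then $\Delta F_a$ has order $\alpha^{(s)}_a$, and $C_gF_a$ vanishes at $z_s$. This gives \eqref{eq kac}.

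By Lemma \ref{lem cauchy}, $\tau\not\equiv0$. Finally, $R_Q\Delta=D\Delta+\sum_ih_iC_{g_i}$ is a monic differential operator of order $m'$, and it kills $W$ by \eqref{eq D}. So it equals $\mc D$, and $R=R_Q$.
\end{proof}

\begin{prop}\label{prop eig}
Let the $\la^{(s)}$ be arbitrary dominant weights. Let $(R,\theta)$ be a joint eigenvalue in $M$ of $\mc B$ and the center of $\mathrm U(\fl)$. Let $\nu$ be $\mu$-typical with $|\nu|=|\bm\la|$. Then $\theta=\theta_\nu$ if and only if $R=R_Q$ for a quasi-polynomial Q-system $Q$ of weight $\nu$. In this case $Q$ satisfies \eqref{eq tau} and the Kac conditions for both $\la^{(s)}$ and $\hat\la^{(s)}$ at each $z_s$.
\end{prop}
\begin{proof}
For $c=(c_s,\bar c_s)_s\in\C^{2k}$, add $c_s$ to the even coordinates of $\la^{(s)}$ and $\bar c_s$ to the odd ones. Let $M(c)$ be the tensor product of the Kac modules with these highest weights. It is a fixed vector space on which $\g[t]$ acts polynomially in $c$, and $M$ is a quotient of $M(0)$.

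Consider the spectrum of the algebra of operators generated by $\C[c]$, $\mc B$ and the center of $\mathrm U(\fl)$. This algebra acts faithfully on a free $\C[c]$-module of finite rank. So every irreducible component is finite and surjective over $\C^{2k}$. Let $Y$ be a component containing $(0,R,\theta)$.

The values of $c$ for which Lemma \ref{lem poly} applies to $M(c)$ are Zariski dense, so the points over them are dense in $Y$. Each of these points is attained on an $\fl$-singular vector. Its weight is $\eta(c)$, obtained by adding $\sum c_s$ and $\sum\bar c_s$ to the even and odd coordinates of one of finitely many weights $\eta$. For one such $\eta$, the corresponding points form a dense subset $Y'\subset Y$. This $\eta$ is $\fl$-dominant and $|\eta|=|\bm\la|$. By density and Lemma \ref{lem cauchy},
\begin{equation}\label{eq eta}
\theta=\theta_\eta,\qquad\hh(R)=\pm\prod_{a,i}\delta_{ai}(\eta)+O(x^{-\varepsilon-1}).
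\end{equation}

Suppose $\hh(R)(x_0)\ne0$ for some $x_0\notin\{z_s\}$. On the open subset of $Y$ where $\hh$ does not vanish at $x_0$, the formulas of Lemma \ref{lem recover}(3) define power series $f_a,g_i,Q_{ai},h_i$ with regular coefficients. The identities relating them to each other and to the eigenvalue hold on $Y'$, and hence on the whole open subset. In particular, $\tau$ and both Wronskians are non-zero at $x_0$.

Take $\rho_s=\alpha_m^{(s)}+c_s$ and $\sigma_s=\beta_n^{(s)}+\bar c_s$, and normalize $T(x_0)=\bar T(x_0)=1$. The Taylor coefficients of $T^{\pm1}$ and $\bar T^{\pm1}$ are then polynomial in $c$. After division by $T$, $\bar T$ and $T\bar T$, the following become closed conditions independent of $c$: the existence of bases \eqref{eq quasi} with degrees at most the exponents at infinity of $\eta(c)$, and the Kac conditions. They hold on $Y'$. Therefore $R=R_Q$, where $Q$ is quasi-polynomial, satisfies the Kac conditions for the $\la^{(s)}$, and has a weight $\nu_Q$ with $\nu_Q\le\eta$ in each coordinate.

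The same argument with the opposite Kac modules gives the Kac conditions for the $\hat\la^{(s)}$, because $R$ determines $Q$. Equation \eqref{eq tau} follows from Lemma \ref{lem recover}(1) and the formula for $\mc G_1$.

Now suppose $\theta=\theta_\nu$. Then $\eta=\nu$, so $\hh(R)$ is non-zero of degree $-\varepsilon$ by \eqref{eq eta}. Comparing \eqref{eq degW} and \eqref{eq tau} with Lemma \ref{lem recover}(2) gives $|\nu_Q|=|\bm\la|$. Hence $\nu_Q=\nu$. Conversely, suppose $R=R_Q$ with $Q$ of weight $\nu$. Then $\hh(R)\ne0$, so $\nu\le\eta$. Since $|\nu|=|\eta|$, we get $\eta=\nu$ and $\theta=\theta_\nu$.
\end{proof}

\subsection{Adding vector representations}
Assume that all $z_s$ are non-zero, and take $\rho_s=\alpha_m^{(s)}$ and $\sigma_s=\beta_n^{(s)}$. Choose a large $\nu^+$. It is $\mu$-typical, and $N=|\nu^+|-|\bm\la|$ is a positive integer. Put
\[
S=\C[u_1,\dots,u_N]^{\mathfrak S_N},\qquad\mc V=\big(V^{\otimes N}\otimes\C[u_1,\dots,u_N]\big)^{\mathfrak S_N},\qquad\mc M=(M\otimes\mc V)^\sing_{\nu^+}.
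\]
The graded $S$-module $\mc M$ is a direct summand of a free module of finite rank, so it is free. Let each current $y(x)$, $y\in\g$, act by
\begin{equation}\label{eq current}
y(x)=\sum_{s=1}^k\frac{y^{(s)}}{x-z_s}+\sum_{j=1}^N\frac{u_j\,y^{(k+j)}}{u_jx-1}.
\end{equation}
If the $u_j$ are distinct, non-zero and different from all $1/z_s$, the fiber of $\mc M$ at $u$ is
\begin{equation}\label{eq fiber}
\big(M\otimes V(w_1)\otimes\dots\otimes V(w_N)\big)^\sing_{\nu^+},\qquad w_j=1/u_j.
\end{equation}

Let $\mc A\subset\End_S(\mc M)$ be the algebra generated by the Taylor coefficients of the $\mc G_r(x)$ at $x=0$. Its image on the fiber \eqref{eq fiber} is that of $\mc B$, so $\mc A$ is commutative. It contains $S$, by the formula for $\mc G_1$. A point of $Z=\operatorname{Spec}\mc A$ is thus a pseudo-differential operator, and this operator determines $u$ up to permutation. Every component of $Z$ is finite and surjective over $\operatorname{Spec}S$.

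Proposition \ref{prop eig} applies to \eqref{eq fiber}. For the module $V$ we have $\hat\alpha_m=\beta_n=0$, so $A$, $B$ and $Q$ are holomorphic at the $w_j$. We obtain:
\begin{itemize}
\item[$(*)$] Every point of $Z$ over a generic $u$ equals $R_Q$, where $Q$ has weight $\nu^+$, satisfies \eqref{eq quasi}, and satisfies the hypotheses of Lemma \ref{lem type} for $\la^{(s)}$ at each $z_s$. Moreover, $\tau(0)\neq0$.
\end{itemize}

\begin{prop}\label{prop family}
The module $\mc M$ is non-zero. Let $X$ be a variety as in Lemma \ref{lem global}, of dimension $N$, and suppose that the set $\{R_Q:Q\in X\}$ contains a dense subset of $Z$. Then:
\begin{enumerate}
\item $\mc A$ is a domain, and $\mc M$ is a maximal Cohen--Macaulay $\mc A$-module of rank one;
\item $Q\mapsto R_Q$ is a morphism $X\to Z$, and it induces an isomorphism of local rings at every $Q$ with $\hh(R_Q)(0)\ne0$.
\end{enumerate}
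\end{prop}
\begin{proof}
We first find a fiber with an eigenvalue of algebraic multiplicity one. Put $w_j=w_j^0+t$ with $w^0$ generic, and let $t\to\infty$. The Hamiltonians $H_j$ of \eqref{eq fiber} tend to those of $\bigotimes_jV(w_j^0)$, acting trivially on $M$. By Lemma \ref{lem JM}, the joint generalized eigenspaces in the limit are the spaces $(M\otimes L_\fl(\pi))^\sing_{\nu^+}$, where $L_\fl(\pi)$ runs over irreducible summands of $V^{\otimes N}$.

Let $\pi$ be $\nu^+$ plus the highest weight of $M^*$. It is dominant, it has large integer coordinates, and $|\pi|=N$. So it is $\mu$-typical and occurs in $V^{\otimes N}$. The corresponding space is $\Hom_\fl(L_\fl(\nu^+)\otimes M^*,L_\fl(\pi))$. This space is one-dimensional, because $\pi$ is the highest weight of $L_\fl(\nu^+)\otimes M^*$ and has multiplicity one there. Hence $\mc M\ne0$, and some $y\in\mc A$ has a simple eigenvalue on some fiber.

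The set $\{Q\in X:R_Q\in Z\}$ is closed and has dimension at least $N$, so it equals $X$. Thus $X\to Z$ is a dominant morphism and $Z$ is irreducible. The characteristic polynomial of $y$ on $\mc M$ is therefore a power of an irreducible polynomial over the fraction field of $S$. It has a simple root on one fiber, so it is itself irreducible. Over this fraction field, $\mc A$ therefore becomes a field, and $\mc M$ becomes a one-dimensional space over it. Since $\mc M$ is free over $S$, this proves (1).

The map of local rings is injective by dominance. The functions $f_a,g_i,Q_{ai}$ lie in fixed finite-dimensional spaces, so finitely many of their Taylor coefficients at $0$ determine them linearly. By Lemma \ref{lem recover}(3), the coordinates on $X$ near $Q$ are then regular functions of $R_Q$. Hence the map is also surjective.
\end{proof}

\subsection{Kostant modules}
\begin{proof}[Proof of Theorem \ref{thm A}]
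By Proposition \ref{prop eig} and Lemmas \ref{lem recover} and \ref{lem type}, each eigenvalue in $M_\nu^\sing$ comes from a unique Q-system as in (3). Let $Q$ be any such Q-system, and let $E\subset M_\nu^\sing$ be the generalized eigenspace of $R_Q$. We show that $E$ is non-zero and cyclic.

After a translation of $x$, we may assume that all $z_s$ are non-zero and $\hh(R_Q)(0)\ne0$. Build $X$ from the local models of Lemma \ref{lem local}, with $\nu^+$ so large that $Q\in X$. By Lemma \ref{lem global}, $X$ is smooth and irreducible of dimension $N$. By $(*)$ and Lemma \ref{lem type}, Proposition \ref{prop family} applies. So $R_Q$ is a regular point of $Z$, and it lies over $u=0$ by \eqref{eq tau}.

By the Auslander--Buchsbaum formula, $\mc M$ is free of rank one at this point. Therefore the generalized $R_Q$-eigenspace $E^+$ in the fiber of $\mc M$ at $u=0$ is a non-zero cyclic $\mc A$-module.

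Let $\bigoplus_jU_j$ be the fiber of $\mc V$ at $u=0$, graded by the degree in $u$. The fiber of $\mc M$ is then $\bigoplus_j(M\otimes U_j)^\sing_{\nu^+}$. The second sum in \eqref{eq current} raises the degree. So the sums over $j\ge j_0$ are submodules, and on the successive quotients $\mathfrak D$ acts through $M$ alone.

By Proposition \ref{prop eig}, the generalized $R_Q$-eigenspace in the whole of $M$ is $E\otimes L_\fl(\nu)$. Hence $E^+$ has a filtration with quotients $E\otimes(L_\fl(\nu)\otimes U_j)^\sing_{\nu^+}$, each of which is a direct sum of copies of $E$. It follows that $E\ne0$ and that $E$ is a quotient of $E^+$. So $E$ is cyclic.

This proves (3) and the cyclicity of $M_\nu^\sing$. Parts (1) and (2) now follow from Lemma \ref{lem form} and \cite[Lemmas 1.3, 2.7]{Lu20}. Part (4) holds because an eigenvalue determines $Q$, and hence $\nu$.
\end{proof}

\subsection{Eigenspaces of higher dimension}
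\begin{proof}[Proof of Theorem \ref{thm B}]
First let $\g=\gl(2|2)$. We apply the construction above to the single factor $L(\la)(z)$, where $z\ne0$ and $\la=(d+1,1\,|-1,-d-1)$. The exponents of $\la$ are $(d,-1\,|\,0,-d-1)$, and those of $\hat\la$ are $(d+1,0\,|-1,-d-2)$. Thus $\rho=-1$, $\sigma=-d-1$ and $|\la|=0$.

\emph{Step 1: the local model.} Let $Q$ satisfy the hypotheses of Lemma \ref{lem type}. Let $C(f,g)$ be the constant term of the Laurent series of $Q(f,g)$ at $z$. The two Kac conditions give $A\subset[0]$ and $B\subset[-d-1]$. They also give non-zero vectors
\[
f_1\in[d],\quad g_1\in[0],\quad\hat f_1\in[d+1],\quad\hat g_1\in[-1]\qquad\text{with } C(f_1,g_1)=C(\hat f_1,\hat g_1)=0.
\]
The form $C$ is non-degenerate by Lemma \ref{lem type}(1). So if $f_1,\hat f_1$ are not proportional, neither are $g_1,\hat g_1$. Hence one of the following holds:
\begin{itemize}
\item[(I)] $A\subset[0]$, $B\subset[-d-1]$, the form $C$ is non-degenerate, and $C(f,g)=0$ for some non-zero $f\in A\cap[d+1]$ and $g\in B\cap[0]$;
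\item[(II)] $A\subset[d]$ and $B\subset[-1]$.
\end{itemize}
The jets satisfying (II) form an affine space of dimension $4K-2(d+1)-2d+4$. This is a local model of size $2d-2>0$.

In case (I), change the basis of $B$ so that $(C(f_a,g_i))=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For $a=1,2$ put
\[
v_a=\big(f_a\bmod[d+1],\ g_a\bmod[0]\big)\in\C^{2d+2}.
\]
This space carries the non-degenerate quadratic form $\operatorname{Res}_zfg$. Condition (I) says that $v_1,v_2$ are linearly dependent. The existence of the $Q_{ai}$ then says that $v_1,v_2$ are isotropic. Such pairs form the affine cone $\Lambda$ over the Segre embedding of $\mathbb P^1\times\Omega$, where $\Omega\subset\mathbb P^{2d+1}$ is a smooth quadric. The higher coefficients of $f_a,g_i$ are free. So the jets satisfying (I) form a local model
\[
\mc L\cong GL_2\times\Lambda\times\C^{4K-4d-6}.
\]
Since $\dim\Lambda=2d+2$, its size is $0$.

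Let $X$ and $\widetilde X$ be the varieties built from $\mc L$. By Lemma \ref{lem global}, the Q-systems in case (II) form a variety of dimension less than $N$. Since every component of $Z$ has dimension $N$, property $(*)$ shows that $X$ satisfies the hypotheses of Proposition \ref{prop family}.

\emph{Step 2: a point over the vertex.} Let $Y\subset\widetilde X$ be the preimage of the vertex of $\Lambda$. It is defined by $f_a\in[d+1]$, $g_i\in[0]$ and $\tau(z)=\det C\ne0$. It is irreducible, and its general point has weight $\nu^+$, because all $f_a,g_i$ with these orders and the allowed degrees admit primitives $Q_{ai}$. By Lemma \ref{lem cauchy} and \eqref{eq degW}, $e^{-x\str\mu}\tau$ is then a polynomial of degree $N$.

Apply Lemma \ref{lem global} to $Y$ with a second point $w\ne z$. At $w$ take $\rho=-1$, $\sigma=0$ and the local model of all holomorphic jets. We find that the map from $Y$ to the holomorphic jets at $w$ is smooth, for all $w$ at once.

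The values $Q_{ai}(w),f_a(w),g_i(w)$ are independent coordinates on these jets. The polynomial $\tau(w)=\det(Q_{ai}(w))$ is irreducible and does not divide $\tau'(w)$. So the equations $\tau(w)=\tau'(w)=0$ have codimension two in $Y$ for each $w$. Consequently a general point of $Y$ gives a Q-system $Q\in X$ with $\hh(R_Q)(0)\ne0$ and
\[
\tau=\mathrm{const}\cdot e^{x\str\mu}\prod_{j=1}^N(x-w_j),
\]
where the $w_j$ are distinct and different from $0$ and $z$. Thus $R_Q$ is an eigenvalue in the fiber \eqref{eq fiber} for these $w_j$. By Lemma \ref{lem form} and Nakayama's lemma, the dimension of its eigenspace equals the minimal number of generators of $\mc M$ at $R_Q$.

\emph{Step 3: the number of generators.} Let $\mc O$ be the local ring of $\widetilde X$ at the chosen point. By Proposition \ref{prop family}, it is a localization of a polynomial ring over the local ring of $Z$ at $R_Q$. By Lemma \ref{lem global}, it is also a localization of a polynomial ring over $\C[\Lambda]$, at a prime lying over the vertex.

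The cone $\Lambda$ is normal, and $\operatorname{Pic}\Omega=\Z$ because $d\ge2$. Hence $\mc O$ is normal, with divisor class group
\[
\operatorname{Cl}(\mc O)=\operatorname{Cl}(\Lambda)=\operatorname{Pic}(\mathbb P^1\times\Omega)/\Z(1,1)=\Z^2/\Z(1,1)\cong\Z.
\]
Its canonical class is $(-2,-2d)$.

The Shapovalov form extends to an $S$-bilinear form on $\mc M$ for which $\mc A$ acts by symmetric operators. By Lemma \ref{lem form} this form is perfect near our value of $u$. Near that value we therefore have
\[
\mc M\cong\Hom_S(\mc M,S)\cong\Hom_{\mc A}(\mc M,\omega_{\mc A}),
\]
where $\omega_{\mc A}=\Hom_S(\mc A,S)$ is the canonical module.

The module $\mc M\otimes_{\mc A}\mc O$ is maximal Cohen--Macaulay of rank one, hence reflexive. By the last display, twice its class is the canonical class. The class group has no torsion, so its class is $(-1,-d)\equiv(d-1,0)$. It is therefore obtained by base change from the $\C[\Lambda]$-module
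\[
\bigoplus_{j\ge0}H^0\big(\mathbb P^1,\mc O_{\mathbb P^1}(d-1+j)\big)\otimes H^0\big(\Omega,\mc O_\Omega(j)\big).
\]
This module is minimally generated by its component with $j=0$, which has dimension $d$. This proves the theorem for $\gl(2|2)$.

\emph{Step 4: general $m\ge n\ge2$.} Split the indices into three consecutive groups, the middle one being $\{m-1,m,\bar1,\bar2\}$. Take the example above for the restriction of $\mu$ to the middle group. Extend each of its highest weights by a constant integer $c$ on the first group and a constant integer $-c'$ on the last group, where $c\gg c'\gg0$. In the resulting tensor product $M$, let $M^{\rm top}$ be the sum of the weight spaces whose outer coordinates are those of the highest weight. As a $\gl(2|2)[t]$-module, $M^{\rm top}$ is the original example.

Expand $\mathfrak z_j$ as a sum over closed paths from $j$ through smaller indices. If a path visits an index $l$ in an earlier group, a right factor of the corresponding term has weight $\epsilon_l-\epsilon_j$ and so kills $M^{\rm top}$. Hence $\mathfrak D$ acts on $M^{\rm top}$ as the $\gl(2|2)$ Berezinian, multiplied on both sides by invertible scalar operators. The eigenspaces and the singular vectors in $M^{\rm top}$ are therefore unchanged. The extended weight is $\mu$-typical by the choice of $c$ and $c'$.
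\end{proof}

\begin{thebibliography}{HMVY}
\bibitem[BS]{BS} J. Brundan, C. Stroppel, \emph{Highest weight categories arising from Khovanov's diagram algebra IV: the general linear supergroup}, J. Eur. Math. Soc. \textbf{14} (2012).
\bibitem[CCL]{CCL} B. Cao, W. K. Cheong, N. Lam, \emph{The Gaudin model and the super Bethe ansatz for unitarizable modules over the general linear Lie (super)algebra}, arXiv:2609.14176.
\bibitem[CW]{CW} S.-J. Cheng, W. Wang, \emph{Dualities and representations of Lie superalgebras}, Grad. Stud. Math. \textbf{144}, Amer. Math. Soc., 2012.
\bibitem[ChL]{ChL} W. K. Cheong, N. Lam, \emph{The Gaudin model for the general linear Lie superalgebra and the completeness of the Bethe ansatz}, arXiv:2501.00401.
\bibitem[CLV]{CLV} D. Chernyak, S. Leurent, D. Volin, \emph{Completeness of Wronskian Bethe equations for rational $\gl(m|n)$ spin chains}, arXiv:2004.02865.
\bibitem[CHR]{CHR} M. Chmutov, C. Hoyt, S. Reif, \emph{Kac--Wakimoto character formula for the general linear Lie superalgebra}, arXiv:1310.3798.
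\bibitem[FRU]{FRU} B. Feigin, L. Rybnikov, F. Uvarov, \emph{Gaudin model and Deligne's category}, arXiv:2304.04501.
\bibitem[HM]{HM} C. Huang, E. Mukhin, \emph{The duality of $\gl_{m|n}$ and $\gl_k$ Gaudin models}, J. Algebra \textbf{548} (2020).
\bibitem[HMVY]{HMVY} C. Huang, E. Mukhin, B. Vicedo, C. Young, \emph{The solutions of $\gl_{M|N}$ Bethe ansatz equation and rational pseudodifferential operators}, arXiv:1809.01279.
\bibitem[Kac]{Kac} V. Kac, \emph{Representations of classical Lie superalgebras}, Lecture Notes in Math. \textbf{676}, Springer, 1978.
\bibitem[Lu20]{Lu20} K. Lu, \emph{Perfect integrability and Gaudin models}, SIGMA \textbf{16} (2020), 132.
\bibitem[Lu22]{Lu22} K. Lu, \emph{Completeness of Bethe ansatz for Gaudin models associated with $\gl(1|1)$}, arXiv:2202.08162.
\bibitem[Lu23]{Lu23} K. Lu, \emph{Completeness of Bethe ansatz for Gaudin models with $\gl(1|1)$ symmetry and diagonal twists}, Symmetry \textbf{15} (2023).
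\bibitem[MR]{MR} A. Molev, E. Ragoucy, \emph{The MacMahon Master Theorem for right quantum superalgebras and higher Sugawara operators for $\widehat{\gl}_{m|n}$}, Mosc. Math. J. \textbf{14} (2014).
\bibitem[MTV08]{MTV08} E. Mukhin, V. Tarasov, A. Varchenko, \emph{Spaces of quasi-exponentials and representations of $\gl_N$}, J. Phys. A \textbf{41} (2008), 194017.
\bibitem[MTV09]{MTV09} E. Mukhin, V. Tarasov, A. Varchenko, \emph{Schubert calculus and representations of the general linear group}, J. Amer. Math. Soc. \textbf{22} (2009).
\bibitem[Naz]{Naz} M. Nazarov, \emph{Yangian of the general linear Lie superalgebra}, SIGMA \textbf{16} (2020), 112.
\end{thebibliography}
\end{document}
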